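\documentclass{llncs}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\Ztwo}{\mathbb{Z}/2\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}

\begin{document}
\title{A Short Proof of Hanani-Tutte for Radial Planarity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In a {\em radial drawing} of a leveled graph, the levels are concentric
circles and each edge moves strictly outward from one endpoint to the other.
The graph is {\em radial planar} if it has such a drawing without crossings.
The strong Hanani-Tutte theorem of Fulek, Pelsmajer and Schaefer says that it
is enough to have a radial drawing in which edges without a common endpoint
cross evenly.

We give a short, self-contained proof of this theorem. We record the drawing
by one bit for each triple of objects at the same height, and we turn these
bits into cyclic orders by repairing intervals of heights, longest first. The
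proof uses no other Hanani-Tutte theorem, and it constructs an embedding in
polynomial time.
\end{abstract}

\section{Introduction}

A {\em leveled graph} comes with a map from its vertices to $\{1,\ldots,k\}$.
In a {\em radial drawing}, the vertices of level $\ell$ lie on the $\ell$-th of
$k$ concentric circles, and the distance from the center is strictly monotone
along each edge. If no edges cross, the drawing is a {\em radial embedding},
and the graph is {\em radial planar}. With parallel lines in place of circles
we get {\em level planarity}. Two edges are {\em independent} if they have no
common endpoint. The purpose of this paper is a new proof of the strong
Hanani-Tutte theorem for radial planarity.

\begin{theorem}[Fulek, Pelsmajer, Schaefer~\cite{FPS16}]\label{thm:main}
Let $G$ be a leveled graph with a radial drawing in which no two independent
edges cross an odd number of times. Then $G$ has a radial embedding with the
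same leveling.
\end{theorem}

The only earlier proof we know of is the one in~\cite{FPS16}, and it rests on
two other theorems of the same family. One is the weak radial
theorem~\cite{FPS15}, which assumes that adjacent edges cross evenly too. The
other is the strong theorem for $x$-monotone drawings~\cite{FPSS13}. The proof
strengthens the statement so as to control the cycles that wind around the
center. It then studies the components, the small vertex cuts and the rotations
of a minimal counterexample. We need none of these steps, and we quote neither
theorem. The strengthened statement, as well as the strong theorem for level
planarity, will follow from Theorem~\ref{thm:main} afterwards.

Radial planarity can be tested in linear time~\cite{BBF05}, but our approach
comes from a slower kind of test. Randerath et al.~\cite{R01} described a level
embedding by one bit for each pair of vertices on a level, and claimed that the
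transitivity of these bits can be ignored. Their argument is
flawed~\cite{FPRS24}. Br\"uckner, Rutter and Stumpf~\cite{BRS22} showed that
the claim is nevertheless true, being equivalent to the strong Hanani-Tutte
theorem for level planarity. They also set up a radial system with bits for
triples, derived its correctness from Theorem~\ref{thm:main}, and suggested
that a direct correctness proof could lead to a simpler proof of the theorem.
Their work is the closest to ours, and we carry out this suggestion.

Section~\ref{sec:layers} translates between drawings and bits. It is a variant
of the translation in~\cite{BRS22}, without reference vertices. The new
argument is in Section~\ref{sec:strong}. For each interval of heights, the bits
orient the triples of components that run through the whole interval. We take a
longest interval in which this orientation is not a cyclic order. Its defects
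must disappear just above the interval and just below it, and this leaves
enough freedom to remove them without changing anything outside. The argument
is in the spirit of Ghouila-Houri's theorem~\cite{GH62} that a graph with a
quasi-transitive orientation has a transitive one. For a survey of Hanani-Tutte
theorems see~\cite{S14}.

\section{Terminology}\label{sec:terminology}

Graphs are finite and may have parallel edges. Using polar coordinates, we draw
on the cylinder $\mathbb{R}\times\mathbb{S}^1$ and call the two coordinates
{\em height} and {\em angle}. We discard empty levels and put level $\ell$ at
height $\ell$. An edge at a vertex $v$ is a {\em lower} or an {\em upper} edge
of $v$ according to whether its other endpoint is below or above $v$. As usual,
no edge passes through a vertex, and edge interiors meet only in finitely many
proper crossings. After a perturbation, no crossing lies on a level or involves
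three edges. A drawing is {\em independently even} if it satisfies the
hypothesis of Theorem~\ref{thm:main}.

An {\em orientation} of a finite set $S$ is a function $t$ from the ordered
triples of distinct elements of $S$ to $\Ztwo$, such that exchanging two
arguments changes the value, and
\begin{equation}\label{eq:cocycle}
t(a,b,c)+t(a,b,d)+t(a,c,d)+t(b,c,d)=0
\end{equation}
for all distinct $a,b,c,d$. (These are the oriented two-graphs of~\cite{C77}.)
A cyclic order of $S$ defines an orientation, with $t(a,b,c)=0$ if $a,b,c$
occur in this order. We call such an orientation {\em cyclic} and identify it
with the cyclic order. A {\em bad quadruple} is a four-element subset on which
$t$ is not cyclic.

\begin{lemma}\label{lem:four}
An orientation $t$ is cyclic if and only if it has no bad quadruple. If
$t(a,c,d)=t(b,c,d)$, then $\{a,b,c,d\}$ is not bad.
\end{lemma}

\begin{proof}
Fix $d$, and define a tournament on the other elements by $x\to y$ if
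$t(x,y,d)=0$. By~\eqref{eq:cocycle}, the tournament determines $t$. Hence $t$
is cyclic exactly if the tournament is transitive: list the elements in the
order of the tournament, followed by $d$. In particular, $\{a,b,c,d\}$ is bad
exactly if $a,b,c$ form a directed triangle. This gives both claims. \qed
\end{proof}

\section{Layers for Radial Drawings}\label{sec:layers}

Let $G$ be a leveled graph on $n$ vertices. We sweep it from the bottom up,
maintaining a set of vertices and edges which is initially empty. At each level
we do two things.
\begin{enumerate}
\item For each vertex $v$ of the level in turn, we replace the set of lower
edges of $v$ by $\{v\}$. This ends with the {\em middle layer} of the level,
which consists of its vertices and the edges that pass it.
\item For each vertex $v$ of the level in turn, we replace $\{v\}$ by the set
of upper edges of $v$.
\end{enumerate}
The sets of edges may be empty. The $2n$ steps produce {\em layers}
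$L_0,\ldots,L_{2n}$, with $L_0=L_{2n}=\emptyset$.

We form a graph $H$ on the disjoint union of the layers, and speak of its
{\em nodes} and {\em links}. Suppose a step replaces $R\subseteq L_i$ by
$R'\subseteq L_{i+1}$. We link each node of $R$ to each node of $R'$, and we
link each node of $L_i\setminus R$ to its copy in $L_{i+1}$. Since $|R|=1$ or
$|R'|=1$, two consecutive layers are joined by a star with {\em sides} $R$ and
$R'$, possibly without links, and a matching of all the remaining nodes. This
description is unchanged if we turn $H$ upside down.

A {\em consistent system} $t$ consists of an orientation of each layer, such
that
\begin{equation}\label{eq:consistent}
t(a,b,c)=t(a',b',c')
\end{equation}
whenever $aa'$, $bb'$, $cc'$ are pairwise disjoint links from a layer to the
next one. Note that at most one of three such links belongs to the star. The
system is {\em cyclic} if it is cyclic on each layer.

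\subsection{Working with Drawings and Consistent Systems}

\begin{lemma}\label{lem:drawing}
If $G$ has an independently even radial drawing, then $H$ has a consistent
system.
\end{lemma}

\begin{proof}
Choose $\varepsilon>0$ so small that, within distance $\varepsilon$ of a level,
there are no crossings, and the angle of each edge varies by much less than the
angle between any two distinct points of the drawing on that level. We read the
layers of level $\ell$ up to the middle one at height $y=\ell-\varepsilon$, and
those from the middle one onward at height $y=\ell+\varepsilon$, as follows.

Give each edge of the layer its angle at height $y$, and give each vertex its
own angle. This defines a cyclic orientation $o_y$. For two edges $e,f$ of the
layer, let $\kappa_y(e,f)$ be the parity of the number of their crossings
{\em above} $y$ if they have the same lower endpoint, and {\em below} $y$
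otherwise. Let $\kappa_y$ be $0$ on pairs that contain a vertex. Put
\[
t(a,b,c)=o_y(a,b,c)+\kappa_y(a,b)+\kappa_y(a,c)+\kappa_y(b,c).
\]
This is an orientation, since $\kappa_y$ is symmetric and each of its values
occurs twice in~\eqref{eq:cocycle}.

Some layers are read twice, and the two readings agree. For a middle layer
neither $o_y$ nor $\kappa_y$ changes. The last layer of one level is also the
first layer of the next. As $y$ moves between these levels, a crossing of $e$
and $f$ changes $\kappa_y(e,f)$ and changes $o_y$ on the triples containing $e$
and $f$, so $t$ stays the same.

Now consider a step for a vertex $v$. Both of its layers are read at the same
height $y$, so~\eqref{eq:consistent} holds for three links of the matching. It
remains to show $t(e,x,x')=t(v,x,x')$, where $e$ is an edge in the star and
$x,x'$ are not replaced in this step. The choice of $\varepsilon$ gives
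$o_y(e,x,x')=o_y(v,x,x')$, so it suffices to see that $\kappa_y(e,x)=0$. We may
assume that $x$ is an edge; it is not incident to $v$. If $e$ is an upper edge
of $v$, we count crossings below $y$, and there are none. If $e$ is a lower edge
of $v$, then $e$ has no crossings above $y$. So either $e$ and $x$ have the same
lower endpoint and we count nothing, or they are independent and we count all
their crossings, an even number. \qed
\end{proof}

\begin{lemma}\label{lem:embedding}
If $H$ has a cyclic consistent system, then $G$ has a radial embedding.
\end{lemma}

\begin{proof}
Place $L_i$ on the circle at height $i$, in its cyclic order. Consider two
consecutive layers. By~\eqref{eq:consistent}, the matched nodes have the same
cyclic order on both circles, so we can draw the matching with disjoint radial
curves. Again by~\eqref{eq:consistent}, the two ends of any link of the star lie
in the same region between these curves. (With fewer than two curves there is
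only one region.) We draw the star in that region. This gives a radial
embedding of $H$.

The copies of a vertex $v$ of $G$ form an ascending path $P_v$ in $H$, through
the middle layer of the level of $v$. The copies of an edge $uv$, with $u$ below
$v$, form an ascending path linked to the top of $P_u$ and to the bottom of
$P_v$. Put $v$ at its copy in the middle layer, and replace $P_v$ by extending
the lower and the upper edges of $v$, side by side along $P_v$, to that point.
Finally, rescale the heights. \qed
\end{proof}

\section{Strong Hanani-Tutte for Radial Drawings}\label{sec:strong}

By Lemmas~\ref{lem:drawing} and~\ref{lem:embedding}, Theorem~\ref{thm:main} is
a consequence of the following statement.

\begin{theorem}\label{thm:cyclic}
If $H$ has a consistent system, then it has a cyclic consistent system.
\end{theorem}

\subsection{Working with Slabs}

Let $t$ be a consistent system. A {\em slab} is an interval $J=[i,j]$ of
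indices with $0\le i\le j\le 2n$, and its {\em length} is $j-i$. Let $H_J$ be
the subgraph of $H$ induced by $L_i\cup\cdots\cup L_j$. A {\em strand} of $J$ is
a component of $H_J$ that meets both $L_i$ and $L_j$. The next lemma is a parity
form of the mountain climbing argument (see~\cite{GPY89}).

\begin{lemma}\label{lem:strands}
Let $A,B,C$ be distinct strands of $J=[i,j]$. Then $t$ takes one and the same
value on all triples of $A\times B\times C$ that lie in $L_i$ or lie in $L_j$.
\end{lemma}

\begin{proof}
If $i=j$, the strands are single nodes, so let $i<j$. Take any such triples
$(a,b,c)$ in $L_i$ and $(a',b',c')$ in $L_j$. Choose a path $\beta$ from $b$ to
$b'$ in $B$ and a path $\gamma$ from $c$ to $c'$ in $C$. Call a node of either
path {\em passing} if it is an end of the path, or if its two neighbors on the
path lie in different layers. For a node $x$ of $A$ let
\[
f(x)=\sum_{p,q}t(x,p,q),
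\]
where $p$ and $q$ range over the passing nodes of $\beta$ and $\gamma$,
respectively, in the layer of $x$. The only passing nodes in $L_i$ and $L_j$ are
the ends of the paths, so $f(a)=t(a,b,c)$ and $f(a')=t(a',b',c')$.

Let $xx'$ be a link of $A$. Add up the equations $t(x,p,q)=t(x',p',q')$ over all
links $pp'$ of $\beta$ and $qq'$ of $\gamma$ between the same two layers as
$xx'$. A node in these layers lies on an odd number of those links exactly if it
is passing, so the sum reads $f(x)=f(x')$. Since $A$ is connected,
$f(a)=f(a')$. \qed
\end{proof}

We write $t_J(A,B,C)$ for this value. Then $t_J$ is an orientation of the set of
strands, and {\em it can be read off in either end layer of $J$}. We call $J$
{\em cyclic} if $t_J$ is cyclic. Our goal is to make all slabs cyclic, in
particular the slabs $[i,i]$.

\subsection{Strands of a Longest Non-Cyclic Slab}\label{sec:longest}

In this subsection, $J=[i,j]$ is a slab that is not cyclic, while all longer
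slabs are. Let $\A$ be its set of strands. Bad quadruples are those of $t_J$. At
least one exists, so $0<i\le j<2n$.

Let $R\subseteq L_j$ and $R'\subseteq L_{j+1}$ be the sides of the star just
above $J$. The top of $J$ is {\em dead} if $R'=\emptyset$, and {\em live}
otherwise. Let
\[
X=\{A\in\A : A\cap L_j\subseteq R\}.
\]
In the same way, the star just below $J$ makes the bottom of $J$ dead or live,
and defines a set $Y\subseteq\A$. The next lemma also holds for the bottom, with
$Y$ in place of $X$.

\begin{lemma}\label{lem:ends}
{\rm (a)} If the top is dead, then $X$ consists of a single strand, and this
strand belongs to every bad quadruple.

\noindent
{\rm (b)} If the top is live, then every bad quadruple has at least three
members in $X$. Moreover, for distinct $A,B\in X$ and distinct
$E,F\in\A\setminus X$,
\begin{equation}\label{eq:twins}
t_J(A,E,F)=t_J(B,E,F).
\end{equation}
\end{lemma}

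\begin{proof}
The slab $J^+=[i,j+1]$ is cyclic, and both $t_J$ and $t_{J^+}$ can be read off
in $L_i$. So the members of a bad quadruple cannot extend to four distinct
strands of $J^+$. Note that two strands of $J$ become connected in $H_{J^+}$
only if both meet $R$.

(a) Here $|R|=1$. Thus $|X|\le1$, no two strands become connected, and every
strand outside $X$ extends. Hence every bad quadruple meets $X$.

(b) Here every strand extends, so every bad quadruple has at least two members
that meet $R$. Let $A,B$ be any two strands that meet $R$, and let
$E,F\notin X$ be two further strands. Pick $a\in A\cap R$, $b\in B\cap R$ and
$r\in R'$, and pick $e\in E$ and $f\in F$ in $L_j\setminus R$, with copies
$e',f'$ in $L_{j+1}$. By~\eqref{eq:consistent},
\[
t(a,e,f)=t(r,e',f')=t(b,e,f).
\]
This proves~\eqref{eq:twins}, as all members of $X$ meet $R$. By
Lemma~\ref{lem:four}, it also shows that $\{A,B,E,F\}$ is not bad. But a bad
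quadruple with at most two members in $X$ would have this form: take for $A,B$
two members that meet $R$, including all those in $X$. \qed
\end{proof}

A triple of distinct strands is {\em protected at the top} if the top is dead
and the triple has no member in $X$, or if the top is live and the triple has at
most one member in $X$. We define {\em protected at the bottom} in the same way,
using $Y$. We will see that only the protected triples matter outside $J$.

\begin{lemma}\label{lem:order}
There is a cyclic orientation $\sigma$ of $\A$ that agrees with $t_J$ on every
triple that is protected at the top or at the bottom.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:four}, if we delete a set of strands that meets every bad
quadruple, then $t_J$ is a cyclic order on the rest. We obtain $\sigma$ by
putting the deleted strands back.

\smallskip\noindent
{\bf Case 1: Both ends are live.}
Every bad quadruple has at least two members in $X\cap Y$. Fix $B\in X\cap Y$,
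delete the other members of $X\cap Y$, and put them back immediately after $B$,
in any order. A protected triple containing a deleted strand $A$ is of the form
$A,E,F$, with $E,F\notin X$ or with $E,F\notin Y$. By~\eqref{eq:twins},
\begin{equation}\label{eq:reinsert}
\sigma(A,E,F)=\sigma(B,E,F)=t_J(B,E,F)=t_J(A,E,F).
\end{equation}

\noindent
{\bf Case 2: Exactly one end is dead.}
By symmetry it is the top, and $X=\{A\}$. Delete $A$, and put it back
immediately after some $B\in Y\setminus\{A\}$. We only have to check triples
that contain $A$, and these can be protected only at the bottom. If $A\in Y$,
then~\eqref{eq:reinsert} applies.

If $A\notin Y$, we claim that $Y=\A\setminus\{A\}$, so that no triple is
protected at the bottom. Suppose that $E\ne A$ is another strand outside $Y$.
For distinct $C,D\in Y$ we have $t_J(C,A,E)=t_J(D,A,E)$ by~\eqref{eq:twins}, and
so $t_J(C,D,A)=t_J(C,D,E)$ by~\eqref{eq:cocycle}. A bad quadruple consists of
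$A$ and three members of $Y$, so it stays bad when we replace $A$ by $E$. This
contradicts Lemma~\ref{lem:ends}(a).

\smallskip\noindent
{\bf Case 3: Both ends are dead.}
Let $X=\{A\}$ and $Y=\{B\}$. Then $t_J$ is cyclic on $\A\setminus\{A\}$ and on
$\A\setminus\{B\}$, and we need a cyclic order that extends both. If $A=B$, put
$A$ back anywhere. Otherwise, each of $A$ and $B$ has a prescribed gap in the
cyclic order of $\A\setminus\{A,B\}$. Put each into its gap, in either order if
the gaps coincide. \qed
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cyclic}}

We go through the slabs in order of non-increasing length, and keep a consistent
system $t$ for which all slabs treated so far are cyclic. Let $J=[i,j]$ be the
next slab. If it is cyclic, there is nothing to do. Otherwise we are in the
situation of Section~\ref{sec:longest}, and we take $\sigma$ from
Lemma~\ref{lem:order}.

Define $\delta\colon\A^3\to\Ztwo$ by $\delta=\sigma+t_J$ on triples of distinct
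strands, and $\delta=0$ on all other triples. Then $\delta$ is symmetric in its
arguments and vanishes on protected triples. It satisfies~\eqref{eq:cocycle} for
any four strands, distinct or not: if two of them coincide, two terms vanish and
the other two are equal.

Next we assign a strand $\rho(a)$ to each node $a$ of $H_J$. Fix $T,U\in\A$,
with $T\notin X$ if possible and $U\notin Y$ if possible. If the component of
$a$ in $H_J$ is a strand, let $\rho(a)$ be that strand. Otherwise let
$\rho(a)=T$ if the component meets $L_j$, and $\rho(a)=U$ if it does not. On the
layers of $J$ put
\[
t'(a,b,c)=t(a,b,c)+\delta(\rho(a),\rho(b),\rho(c)),
\]
and on all other layers put $t'=t$. By the properties of $\delta$, this is an
orientation of each layer.

We check that $t'$ is consistent. For links inside $H_J$,
equation~\eqref{eq:consistent} is preserved, because $\rho$ is constant on
components. Suppose that three disjoint links lead from $a,b,c\in L_j$ to
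$L_{j+1}$. We need $\delta(\rho(a),\rho(b),\rho(c))=0$. At most one of $a,b,c$
lies in $R$, and none does if the top is dead.
\begin{itemize}
\item If $X\ne\A$, then $\rho$ maps every node of $L_j\setminus R$ outside $X$.
So the three images are not distinct, or they form a protected triple.
\item If $X=\A$, then no node of $L_j\setminus R$ lies in a strand. So at least
two of the three images equal $T$.
\end{itemize}
Either way $\delta$ vanishes. The links between $L_{i-1}$ and $L_i$ are handled
in the same way, with $Y$ and $U$.

Now $t'_J=\sigma$ is cyclic. A slab $K$ treated earlier is different from $J$
and at least as long, so one of its end layers lies outside $J$. Reading off in
that layer gives $t'_K=t_K$, and $K$ is still cyclic. We replace $t$ by $t'$ and
continue. In the end every slab $[i,i]$ is cyclic, so the system is cyclic. This
proves Theorem~\ref{thm:cyclic}, and with it Theorem~\ref{thm:main}. \qed

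\subsection{Consequences}

Theorem~\ref{thm:main} contains the strong Hanani-Tutte theorem for level
planarity~\cite{FPSS13}. Given an independently even level drawing, wrap it
around part of the cylinder, and add an isolated, uncrossed edge that starts
below all levels and ends above them. Apply the theorem, and cut the resulting
embedding along the new edge.

The same device recovers the refinement that serves as the induction hypothesis
in~\cite{FPS16} (Theorem~4 of the arXiv version). A leveled graph is
{\em ordered} if it has one vertex on each level, and its level embeddings are
then called {\em $x$-monotone}. A cycle is {\em essential} in a drawing if it
winds around the cylinder an odd number of times. The proof of the following
corollary is in the appendix.

\begin{corollary}\label{cor:refined}
Let $\mathcal{D}$ be an independently even radial drawing of an ordered graph
$G$ with vertices $v_1<\cdots<v_n$.

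\noindent
{\rm (i)} If each essential cycle of $\mathcal{D}$ contains $v_1$ or $v_n$, then
$G$ has an $x$-monotone embedding.

\noindent
{\rm (ii)} $G$ has a radial embedding in which the range of heights of each
essential cycle contains the range of heights of some essential cycle of
$\mathcal{D}$.
\end{corollary}

\section{Algorithm}

The conditions that define a consistent system are linear equations over
$\Ztwo$, and there are polynomially many of them. By Lemma~\ref{lem:drawing},
Theorem~\ref{thm:cyclic} and Lemma~\ref{lem:embedding}, they are solvable
exactly if $G$ is radial planar. Linear tests of this kind are
known~\cite{FPS16,BRS22}. Our proof adds a direct way to turn any solution into
an embedding. Visit the $O(n^2)$ slabs, longest first. Whenever a slab is not
cyclic, compute $\sigma$ as in Lemma~\ref{lem:order} and replace $t$ by $t'$.
Each slab is visited once, and a visit takes polynomial time.

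\section{Open Questions}

We have made no attempt to make this procedure fast. Fink et al.~\cite{FPRS24}
showed that three simple algorithms proposed for finding level embeddings are
incorrect. Can the repair of slabs be implemented in quadratic time, at least
for level planarity?

A repair may change the order of the edges at a vertex, so our proof does not
give the additional conclusion of the weak theorem~\cite{FPS15}, that the
rotation system is preserved. It would be interesting to see whether the choices
in Lemma~\ref{lem:order} can be made so as to obtain both theorems from one
argument.

\appendix
\section{Additional Material for Section~\ref{sec:strong}}

It remains to derive Corollary~\ref{cor:refined} from Theorem~\ref{thm:main}. We
use the standard {\em edge-vertex switch}. If an edge $e$ passes the height of a
vertex $z$, and no other vertex has that height, we can push $e$ sideways across
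$z$ within a thin band. The edge stays radial, its crossing parity changes
exactly with the edges at $z$, and no winding number changes. The use of a cut
below follows the proof of part~(i) in~\cite{FPS16}.

\begin{proof}[of Corollary~\ref{cor:refined}]
Call an interval $[a,b]$ of levels {\em free} if it contains no essential cycle
of $\mathcal{D}$. For each free interval in turn, we add an isolated edge $e$
from slightly below $a$ to slightly above $b$, with its endpoints at new
heights, and we keep the drawing independently even.

To do so, draw $e$ as a vertical segment in general position. Let $G'$ be the
subgraph of the current graph induced by the vertices whose heights lie strictly
between those of the endpoints of $e$. No cycle of $G'$ is essential, so each
cycle of $G'$ crosses $e$ evenly. Hence the edges of $G'$ that cross $e$ oddly
form a cut of $G'$. After we switch $e$ with all vertices on one side of this
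cut, $e$ crosses every edge of $G'$ evenly. Any other edge $f$ that crosses $e$
oddly passes the height of an endpoint of $e$. We switch $f$ with that endpoint,
which changes only the parity of the pair $e,f$.

Now apply Theorem~\ref{thm:main} to the enlarged graph. In the resulting
embedding, an essential cycle within a free interval would have to cross the
edge added for that interval. So the range of an essential cycle is never free,
which is~(ii).

For~(i) we may assume that $n\ge3$. The interval $[2,n-1]$ is free. Take the
band of the cylinder spanned by its added edge, and cut the band along that
edge. This gives an $x$-monotone embedding of the part of $G$ in the band. All
edges of $G$ that leave the band at the bottom lead to $v_1$, and all that leave
it at the top lead to $v_n$, so we can complete them without crossings. \qed
\end{proof}

\end{document}
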